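\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Message Passing on Large Random Matrices: Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
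We determine the exponential rate at which approximate message passing, and more generally a first order method with a fixed number of steps, departs from its state evolution. The algorithm may use several Gaussian, symmetric Gaussian and Haar orthogonal matrices, as well as their transposes. Its nonlinearities are Lipschitz and its coefficients may be computed from the data. We prove a full large deviations principle for the empirical measure and the Gram matrix of the iterates, with no added noise and no nondegeneracy condition. The rate function is a relative entropy with respect to a self-consistent law, plus a linear cost for energy that concentrates on few coordinates. For bounded nonlinearities, the rate function of the empirical measure is unchanged when the Gaussian entries are replaced by any law with mean zero and variance one.
\end{abstract}
\maketitle

\section{Introduction}

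Many algorithms of high-dimensional statistics alternate two operations: multiplication by a large random matrix, and a nonlinear map applied to each coordinate. Approximate message passing (AMP) \cite{DMM,BM}, the iterative solution of the TAP equations \cite{Bol}, their versions for rotationally invariant matrices \cite{RSF,Fan} and general first order methods \cite{CMW} all have this form. As the dimension $n$ grows, the empirical distribution of the iterates converges to a deterministic limit, called the state evolution. This limit describes a typical run. Our interest is in the runs that it does not describe. How likely is the error after $T$ steps to exceed its predicted value by a fixed amount, and how does such a run come about?

The available answers are upper bounds. Rush and Venkataramanan \cite{RV} showed that AMP with a Gaussian matrix deviates by $\eps$ with probability at most $K_Te^{-\kappa_Tn\eps^2}$. Cademartori and Rush \cite{CR} obtained exponential bounds for rotationally invariant designs, and \cite{Han,CCPV} give finite-sample estimates for wider classes of iterations. None of these results identifies the exponent. State evolution is also known to be universal, under sub-Gaussian or higher moment conditions on the entries; see \cite{BLM,CL,Han} and the recent work \cite{GJKP}. These theorems do not compare the exponents of rare events.

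The closest large deviations results concern noisy dynamics. Ben Arous and Guionnet \cite{BG95,BG97} studied Langevin dynamics with asymmetric and symmetric Gaussian couplings, where the full principle was obtained for short times or high temperature. Moynot and Samuelides \cite{MS} treated asymmetric neural networks in discrete time. In these works an independent noise at each site provides a reference law. For minimizers of an empirical risk, as opposed to iterates, Asgari, Montanari and Saeed \cite{AMS} proved an exponential upper bound by the Kac--Rice formula. To our knowledge, no large deviations principle was known for AMP.

Three features make AMP different. The iteration has no noise of its own, and the reuse of a symmetric matrix confines the iterates to a set of Lebesgue measure zero. The inputs can become linearly dependent at a finite exponential cost, and the usual conditioning formulas are singular there. Finally, a vanishing fraction of the coordinates can carry a positive fraction of the squared norm, again at a finite cost.

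We prove two theorems. Theorem \ref{T:main} is a full large deviations principle, with an explicit rate function, for Gaussian and rotationally invariant matrices. For quadratic observables such as the mean squared error, it reduces the exponent to a finite-dimensional problem (Corollary \ref{C:gram}). Theorem \ref{T:univ} shows that for bounded nonlinearities the exponents are universal, under no moment condition beyond a finite variance. This contrasts with the largest eigenvalue, whose large deviations depend on the tail of the entries \cite{Aug}.

The proofs follow a scheme that is familiar for mean field systems. One first treats independent particles with different laws and then restores the interaction, which yields a relative entropy whose reference measure depends on its argument; see \cite{BG95} and, for heterogeneous types, \cite{SS}. We restore the interaction with the conditioning technique of \cite{Bol,BM,RSF}, written as a simulation from independent Gaussian vectors as in \cite{Lu}. The cost of concentrated energy appears for the uniform law on a sphere in \cite{BDG,KR}. Universality is proved by a Lindeberg replacement inside a likelihood. Likelihood comparisons were used for Langevin dynamics in \cite{MS,DLZ}, in discrete and continuous time respectively.

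Section \ref{S:model} introduces the model and Section \ref{S:main} states the results. Section \ref{S:examples} evaluates the rate function in special cases. The proofs are in Section \ref{S:proofs}, and Section \ref{S:concl} concludes.

\section{Model and law of large numbers}\label{S:model}

For $a,b\in\R^n$ we write $\la a,b\ra=\frac1n\sum_ia_ib_i$ and $\|a\|^2=\la a,a\ra$. For an array $y$ with rows $y_1,\dots,y_n\in\R^m$ we write $\|y\|^2=\frac1n\sum_i|y_i|^2$. Fix a finite family of independent random $n\times n$ matrices, each of one of three kinds:
\begin{itemize}
\item \emph{Ginibre}, with independent $N(0,1/n)$ entries;
\item \emph{GOE}, with the law of $(X+X^\top)/\sqrt2$ for a Ginibre matrix $X$;
\item \emph{Haar}, uniform on the orthogonal group.
\end{itemize}
Fix a horizon $T$. For each $t\le T$, let $W_t$ be a member of the family or the transpose of one, chosen independently of $n$. A GOE matrix is identified with its transpose. Coordinate $i$ carries a deterministic seed $z_i=z_i^n$, which may contain a signal, an initial condition or an eigenvalue. The algorithm is
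\begin{equation}\label{E:main}
u_i^t=f_t(\theta^n_t;z_i,h_i^1,\dots,h_i^{t-1}),\qquad h^t=W_tu^t,\qquad \theta^n_t=\Theta_t(S^n_{t-1}),
\end{equation}
where $S_{t-1}^n$ is the state defined next.

\begin{assumption}\label{A:seeds}
The seeds lie in a compact set $Z\subset\R^q$, and $\frac1n\sum_i\delta_{z_i}$ converges weakly to a probability measure $U$ with support $Z$.
\end{assumption}

The \emph{state} of an array $y$ with rows in $\R^m$ is the pair $\big(\frac1n\sum_i\delta_{(z_i,y_i)},\frac1n\sum_iy_iy_i^\top\big)$. It belongs to
\[
\cS(m)=\big\{(\mu,\Gamma):\ \mu\in\cP(Z\times\R^m),\ \Gamma-\Gamma_\mu\text{ is positive semidefinite}\big\},\qquad \Gamma_\mu=\int yy^\top d\mu .
\]
We call $D=\Gamma-\Gamma_\mu$ the \emph{defect}, and write $\mu_Z$ for the first marginal of $\mu$. The space $\cS(m)$ carries the metric $d_{BL}(\mu,\mu')+|\Gamma-\Gamma'|$, where $d_{BL}$ is the bounded Lipschitz distance. It is Polish, and the sets $\{\tr\Gamma\le M\}$ are compact. We shall often use the following fact: if $\|y-\tilde y\|\to0$ along a sequence of arrays and the states of $y$ converge, then the states of $\tilde y$ have the same limit.

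Let $S_t^n\in\cS(2t)$ be the state of $(u^1,h^1,\dots,u^t,h^t)$, and put $S^n=(\mu^n,\Gamma^n)=S_T^n$.

\begin{assumption}\label{A:lip}
Each $\Theta_t:\cS(2t-2)\to\R^k$ is continuous. For each $R$ there is an $L$ such that, for $|\theta|,|\theta'|\le R$,
\[
|f_t(\theta;z,h)-f_t(\theta';z',h')|\le L|h-h'|+L(|\theta-\theta'|+|z-z'|)(1+|h|).
\]
\end{assumption}

\begin{example}[AMP]\label{X:amp}
Let $W$ be GOE, $x^0=0$, $\eta_{-1}=0$, and
\[
x^{t+1}=W\eta_t(z,x^t)-b_t\,\eta_{t-1}(z,x^{t-1}),\qquad b_t=\frac1n\sum_i\partial_x\eta_t(z_i,x_i^t).
\]
With $u^{t+1}=\eta_t(z,x^t)$ we have $x^{t+1}=h^{t+1}-b_tu^t$. This is \eqref{E:main}, with the earlier Onsager coefficients collected in $\theta^n_t$. Assumption \ref{A:lip} holds if $\eta_t$ is Lipschitz and $\partial_x\eta_t$ is continuous. If the $b_t$ are replaced by constants, it is enough that $\eta_t$ be Lipschitz.
\end{example}

Other standard models fit in the same way. A rank one spike contributes a multiple of the seed with a data-dependent coefficient. A rectangular Gaussian matrix is a corner of a Ginibre matrix, selected by indicator seeds. Multiplication by $O^\top\Lambda O$, with $O$ Haar, takes two steps, with the eigenvalues among the seeds. A Gaussian noise vector is obtained by applying an extra Ginibre matrix to the constant vector $1$. An extra step also makes the squared norm of any Lipschitz function of the iterates an entry of $\Gamma^n$.

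State evolution is the law of large numbers for $S^n$; see \cite{Bol,BM,RSF,Fan}. We shall recover it, for the model \eqref{E:main}, in Corollary \ref{C:SE}.

\section{Problem formulation and main results}\label{S:main}

\begin{definition}
Random elements $\xi^n$ of a Polish space satisfy the large deviations principle (LDP) with rate function $I$ if $I$ has compact level sets and, for all open sets $O$ and closed sets $F$,
\[
\varliminf_n\frac1n\log\BP\{\xi^n\in O\}\ge-\inf_OI,\qquad \varlimsup_n\frac1n\log\BP\{\xi^n\in F\}\le-\inf_FI .
\]
\end{definition}

\subsection{Preliminary computations}\label{SS:prelim}

We first describe the rate function of a model with independent rows. Write $H(\cdot|\cdot)$ for relative entropy and $\gamma$ for the standard Gaussian measure on $\R^d$. A positive semidefinite $m\times m$ matrix $\Gamma$ defines a semi-inner product $\Gamma(a,b)$ on linear forms on $\R^m$, and we put $\Gamma(a)=\Gamma(a,a)$. For a linear map $\xi=(\xi_1,\dots,\xi_d)$ we put $\Gamma(\xi)=\sum_j\Gamma(\xi_j)$. Applying a form $a$ to each row of an array $y$ gives a vector $a(y)\in\R^n$.

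A \emph{chart} is a map $\Psi:Z\times\R^d\to\R^m$, together with a linear map $\xi:\R^m\to\R^d$, such that
\begin{equation}\label{E:chart}
\xi(\Psi(z,g))=g,\qquad |\Psi(z,g)-\Psi(z',g')|\le C|g-g'|+C|z-z'|(1+|g|).
\end{equation}
Its \emph{graph} is the closed set $\{(z,y):y=\Psi(z,\xi(y))\}$. Let $\Pi_\Psi$ be the law of $(z,\Psi(z,g))$ under $U\otimes\gamma$. Let $\mathcal E$ be the compact set of limits of $\Psi(z_j,g_j)/|g_j|$ along sequences with $|g_j|\to\infty$. Let $\cC_\Psi$ be the cone of finite sums $\sum_kc_ke_ke_k^\top$ with $c_k\ge0$ and $e_k\in\mathcal E$. Since $|\xi(e)|=1$ on $\mathcal E$, this cone is closed. Define
\begin{equation}\label{E:IPsi}
I_\Psi(\mu,\Gamma)=\begin{cases}H(\mu|\Pi_\Psi)+\frac12D(\xi)&\text{if $\mu_Z=U$ and $D\in\cC_\Psi$,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

A measure $\nu\in\cP(Z\times\R^d)$ with finite second moments has an entropy $\Ent(\nu)=-\int\log\frac{d\nu}{dU\,dg}\,d\nu$, which we set to $-\infty$ if there is no density. Suppose that $\mu_Z=U$, that $D\in\cC_\Psi$ and that $\mu$ is carried by the graph. If $\nu$ is the law of $(z,\xi(y))$ under $\mu$, then $H(\mu|\Pi_\Psi)=H(\nu|U\otimes\gamma)$, and therefore
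\begin{equation}\label{E:ent}
I_\Psi(\mu,\Gamma)=-\Ent(\nu)+\tfrac d2\log2\pi+\tfrac12\Gamma(\xi).
\end{equation}

We now attach a chart to a state $S=(\mu,\Gamma)\in\cS(2T)$. Regard $u^1,h^1,\dots,u^T,h^T$ as the coordinate forms on $\R^{2T}$. Step $s$ contributes the pair $(u^s,h^s)$ to a list $\cK(W_s)$. If $W_s$ is Haar, it also contributes $(h^s,u^s)$ to $\cK(W_s^\top)$. Thus $(a,a')\in\cK(W)$ records that $Wa(y)=a'(y)$ in every run $y$.

\begin{definition}\label{D:cons}
The matrix $\Gamma$ is \emph{consistent} if for every member $W$ of the family, and every transpose of one,
\begin{enumerate}
\item[(i)] $\Gamma(\sum\alpha_aa)=0$ implies $\Gamma(\sum\alpha_aa')=0$, the sums being over $(a,a')\in\cK(W)$;
\item[(ii)] $\Gamma(c,a')=\Gamma(c',a)$ for all $(a,a')\in\cK(W)$ and $(c,c')\in\cK(W^\top)$.
\end{enumerate}
\end{definition}

For a Haar matrix, (ii) says that $a\mapsto a'$ preserves $\Gamma$. Let $\Gamma$ be consistent. We declare steps \emph{active} or \emph{inactive} recursively. Let $\cF_t$ and $\cB_t$ be the pairs of $\cK(W_t)$ and of $\cK(W_t^\top)$, respectively, that come from active steps before $t$. Write
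\[
u^t=\sum_{(a,a')\in\cF_t}\alpha_aa+w_t,\qquad \Gamma(w_t,a)=0\text{ for }(a,a')\in\cF_t,\qquad s_t=\Gamma(w_t)^{1/2}.
\]
Step $t$ is active if $s_t>0$. By induction, the first entries of $\cF_t$ have a nonsingular Gram matrix under $\Gamma$, and so do those of $\cB_t$; in the Haar case this uses (ii). In particular $\alpha$ is unique.

If $t$ is inactive, put $m_t=\sum\alpha_aa'$. If $t$ is active, define $\beta$ by
\[
\sum_{(c,c')\in\cB_t}\beta_c\,\Gamma(c_1,c)=\Gamma(c_1',w_t)\qquad\text{for all }(c_1,c_1')\in\cB_t,
\]
and put $r_t=h^t-\sum\alpha_aa'-\sum\beta_cc$. Let $\rho_t=\Gamma(w_t,r_t)/s_t^2$ if $W_t$ is GOE, and $\rho_t=0$ otherwise. Finally set
\begin{equation}\label{E:mt}
m_t=\sum\alpha_aa'+\sum\beta_cc+(1-2^{-1/2})\rho_tw_t,\qquad \xi_t=\frac{h^t-m_t}{s_t}.
\end{equation}
The form $m_t$ involves only $u^t$ and the coordinates of earlier steps.

By (ii), $r_t$ is orthogonal to the first entries of $\cB_t$. In the GOE case $\cB_t=\cF_t$, so $w_t$ is orthogonal to them too. In the Haar case $\beta=0$ and $\Gamma(r_t)=\Gamma(w_t)$. Hence, for active $t$,
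\begin{equation}\label{E:orth}
\Gamma(\xi_t,c)=0\ \text{ for }(c,c')\in\cB_t,\qquad \Gamma(\xi_t)=1\ \text{ (Haar)},\qquad \Gamma(\xi_t,w_t)=\frac{s_t\rho_t}{\sqrt2}\ \text{ (GOE)}.
\end{equation}

Let $A$ be the set of active steps and $d=|A|$. Let $\theta_t$ be the value of $\Theta_t$ at the restriction of $S$ to the first $t-1$ steps. For $g=(g^t)_{t\in A}$, define $\Psi_S(z,g)=(u^1,h^1,\dots,u^T,h^T)$ by the scalar recursion
\begin{equation}\label{E:PsiS}
u^t=f_t(\theta_t;z,h^1,\dots,h^{t-1}),\qquad h^t=m_t+s_tg^t ,
\end{equation}
where the last term is absent for inactive $t$. By Assumption \ref{A:lip}, $\Psi_S$ is a chart, with $\xi=(\xi_t)_{t\in A}$. We write $\Pi_S$ and $\cC_S$ for $\Pi_{\Psi_S}$ and $\cC_{\Psi_S}$.

\subsection{Large deviations principle for Gaussian and Haar matrices}

\begin{theorem}\label{T:main}
Under Assumptions \ref{A:seeds} and \ref{A:lip}, the states $S^n$ satisfy the LDP in $\cS(2T)$ with rate function
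\[
I(S)=H(\mu|\Pi_S)+\frac12\sum_{t\in A}\frac{D(h^t-m_t)}{s_t^2}
\]
if $\Gamma$ is consistent, $\mu_Z=U$ and $D\in\cC_S$, and $I(S)=\infty$ otherwise.
\end{theorem}

In short, $I(S)=I_{\Psi_S}(S)$. One runs the scalar recursion with the coefficients dictated by the target $S$, and pays for the difference between its output and $S$. By contraction, every continuous observable $F(S^n)$ satisfies the LDP. Since $x\mapsto\inf_{F\ge x}I$ is monotone,
\[
\lim_n\frac1n\log\BP\{F(S^n)\ge x\}=-\inf\{I(S):F(S)\ge x\}
\]
for all but countably many $x$. For quadratic observables the measure $\mu$ can be eliminated.

\begin{corollary}\label{C:gram}
Suppose in addition that each $\Theta_t$ depends only on the Gram matrix, so that $\Psi_S=\Psi_\Gamma$. Then $\Gamma^n$ satisfies the LDP. The rate function is infinite unless $\Gamma$ is consistent, in which case it is
\[
J(\Gamma)=\sup_{\Lambda=\Lambda^\top}\Big\{\tr(\Lambda\Gamma)-\int_Z\log\int\exp\big(\Psi_\Gamma(z,g)^\top\Lambda\Psi_\Gamma(z,g)\big)\gamma(dg)\,U(dz)\Big\}.
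\]
\end{corollary}

\begin{corollary}[State evolution]\label{C:SE}
The rate function $I$ has a unique zero $S^*$. It is obtained by solving $\mu=\Pi_S$ and $\Gamma=\Gamma_\mu$ one step at a time, with all $\rho_t=0$. The states $S^n$ converge to $S^*$ exponentially fast in probability.
\end{corollary}

\subsection{Universality}

\begin{assumption}\label{A:bdd}
The family contains no Haar matrix. Each $f_t$ is bounded, and is Lipschitz in $(\theta,z,h)$ for $\theta$ in bounded sets. Each $\Theta_t$ is a bounded function of $\mu\in\cP(Z\times\R^{2t-2})$ alone, uniformly continuous for $d_{BL}$.
\end{assumption}

This covers Example \ref{X:amp} when $\eta_t$ is bounded and $\eta_t$ and $\partial_x\eta_t$ are Lipschitz, as for the hyperbolic tangent of the TAP iteration.

\begin{theorem}\label{T:univ}
Let Assumptions \ref{A:seeds} and \ref{A:bdd} hold. Replace each Ginibre matrix by a matrix with i.i.d.\ entries, and each GOE matrix by a symmetric matrix with i.i.d.\ entries on and above the diagonal. Suppose that the entries of each matrix are distributed as $X/\sqrt n$, where $\BE X=0$, $\BE X^2=1$, and the law of $X$ does not depend on $n$. Then $\mu^n$ satisfies the LDP in $\cP(Z\times\R^{2T})$, with a rate function that does not depend on these laws. It is
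\[
I_0(\mu)=H\big(\mu\,\big|\,\Pi_{(\mu,\Gamma_\mu)}\big)
\]
if $\mu_Z=U$, $\mu$ has finite second moments and $\Gamma_\mu$ is consistent, and it is infinite otherwise.
\end{theorem}

\section{Exploration of the large deviations principle}\label{S:examples}

In the first two subsections we suppose that all steps are active, that $I(S)<\infty$, and that the family has a single matrix. Let $\mu^h$ be the law of $(z,h^1,\dots,h^T)$ under $\mu$. The change of variables from $g$ to $h$ is triangular, so in \eqref{E:ent} we have $\Ent(\nu)=\Ent(\mu^h)-\sum_t\log s_t$.

\subsection{A GOE matrix}
Let $\Gamma_{uu}$, $\Gamma_{uh}$ and $\Gamma_{hh}$ be the $T\times T$ blocks of $\Gamma$. Consistency means that $\Gamma_{uh}$ is symmetric. The forms $e_t=w_t/s_t$ are orthonormal, and $\prod_ts_t^2=\det\Gamma_{uu}$. Let $e'_t$ be obtained from $e_t$ by replacing each $u^s$ by $h^s$, and put $B_{st}=\Gamma(e_s,e_t')$. Then $\Gamma(\xi_t)=\Gamma(e_t')-\sum_{s<t}B_{st}^2-\frac12B_{tt}^2$. Summing over $t$ gives
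\begin{equation}\label{E:GOE}
I(S)=-\Ent(\mu^h)+\tfrac12\log\det(2\pi\Gamma_{uu})+\tfrac12\tr\big(\Gamma_{uu}^{-1}\Gamma_{hh}\big)-\tfrac14\tr\big((\Gamma_{uu}^{-1}\Gamma_{uh})^2\big).
\end{equation}

\subsection{A Haar matrix}
Let $Q$ be the Gram matrix under $\Gamma$ of the $T$ first entries of $\cK(W)$. Then $\prod_ts_t^2=\det Q$ and $\Gamma(\xi_t)=1$, so
\[
I(S)=-\Ent(\mu^h)+\tfrac12\log\det(2\pi eQ).
\]

\subsection{One state evolution, three exponents}
Take $u^1=1$ and no seeds, and consider the event $\|h^1\|^2\approx q$. For a Ginibre matrix the rate is $\frac12(q-1-\log q)$. For a GOE matrix, let $b$ be the mean of $h^1$ and put $v=q-b^2$. The entropy in \eqref{E:GOE} is largest for the Gaussian law of variance $v$. The rate is therefore
\[
\min_{0<v\le q}\Big\{\tfrac12(v-1-\log v)+\tfrac14(q-v)\Big\}=\begin{cases}\frac12(q-1-\log q),&q\le2,\\[2pt] \frac q4-\frac12\log2,&q\ge2.\end{cases}
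\]
For $q>2$ the cheapest runs break the sign symmetry and have mean $\pm\sqrt{q-2}$. For $O^\top\Lambda O$, with $\Lambda$ holding the quantiles of the semicircle law, the rate is infinite when $q>4$. In all three cases the limiting law of $h^1$ is $N(0,1)$. Thus the state evolution does not determine the exponent.

\subsection{Heavy tails}
Theorem \ref{T:univ} cannot be extended to the Gram matrix. Take $u^1=1$ and i.i.d.\ symmetric entries with $\BP\{|X|>x\}\asymp x^{-3}$. A single entry with $X\ge2n$ makes $\|h^1\|^2\ge4$ with probability at least a constant times $n^{-3}$. An unbounded nonlinearity would pass this deviation on to the empirical measure at the next step.

\section{Proof of the large deviations principle}\label{S:proofs}

Subsection \ref{SS:ind} treats independent rows. Subsection \ref{SS:main} reduces the algorithm to that case near each target state, and Subsection \ref{SS:univ} proves universality. We say that random states $\Sigma^n$ satisfy the \emph{local bounds} at $S$, with value $\ell\in[0,\infty]$, if
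\[
\lim_{\delta\downarrow0}\varlimsup_n\frac1n\log\BP\{\Sigma^n\in B(S,\delta)\}\le-\ell\le\lim_{\delta\downarrow0}\varliminf_n\frac1n\log\BP\{\Sigma^n\in B(S,\delta)\}.
\]
Local bounds at every $S$, together with exponential tightness, imply the LDP with these values as the rate function \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

\subsection{Large deviations for independent rows}\label{SS:ind}

We use Sanov's theorem with deterministic types \cite[Theorem 3.5]{DG}; compare \cite[Section 5.1]{SS}. If $G_1,G_2,\dots$ are i.i.d.\ with law $\pi$ on $\R^d$, then $\nu^n=\frac1n\sum_i\delta_{(z_i,G_i)}$ satisfies the LDP with rate function
\[
\sup_{\phi\in C_b}\Big\{\int\phi\,d\nu-\int\log\int e^{\phi(z,g)}\pi(dg)\,U(dz)\Big\}.
\]
Functions of $z$ alone show that this is infinite unless $\nu_Z=U$. If $\nu_Z=U$, we may subtract $\log\int e^\phi d\pi$ from $\phi$. Jensen's inequality and the Donsker--Varadhan formula then identify the supremum as $H(\nu|U\otimes\pi)$.

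\begin{theorem}\label{T:ind}
Let $\Psi$ be a chart and let $G_i$ be i.i.d.\ with law $\gamma$. The states of the arrays $(\Psi(z_i,G_i))_{i\le n}$ satisfy the LDP with rate function $I_\Psi$.
\end{theorem}

The trace of the Gram matrix is at most $C(1+\|G\|^2)$, which gives exponential tightness. It remains to prove the local bounds.

\subsubsection{Upper bound}

\begin{lemma}\label{L:cone}
If $(\mu,\Gamma)$ is a limit of states $(\mu_j,\Gamma_j)$ of arrays that lie on the graph of $\Psi$, then $\mu$ is carried by the graph and $D\in\cC_\Psi$.
\end{lemma}
\begin{proof}
The first claim holds because the graph is closed. Let $\chi_R$ be a continuous function of $\xi(y)$ with values in $[0,1]$, equal to $1$ for $|\xi(y)|\le R$ and to $0$ for $|\xi(y)|\ge R+1$. Then $\chi_Ryy^\top$ is bounded on the graph, so
\[
D_R:=\Gamma-\int\chi_Ryy^\top d\mu=\lim_j\int(1-\chi_R)yy^\top d\mu_j .
\]
For $|g|\ge R$ the vector $\Psi(z,g)/|g|$ is within $\eta_R$ of $\mathcal E$, where $\eta_R\to0$. Hence $D_R$ is within $C\eta_R\Gamma(\xi)$ of $\cC_\Psi$. As $R\to\infty$ we have $D_R\to D$, and $\cC_\Psi$ is closed.
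\end{proof}

Fix $S=(\mu,\Gamma)$. If $\mu_Z\ne U$, or if a conclusion of Lemma \ref{L:cone} fails, then some ball around $S$ is never visited for large $n$. Otherwise let $\nu$ be as in \eqref{E:ent}. When the state is near $S$, the measure $\nu^n$ is near $\nu$ and $\|G\|^2$ is near $\Gamma(\xi)$. Let $\gamma_\sigma=N(0,\sigma^2I_d)$. The density of $\gamma^{\otimes n}$ with respect to $\gamma_\sigma^{\otimes n}$ is $\sigma^{nd}\exp(-\frac n2(1-\sigma^{-2})\|G\|^2)$. Sanov's theorem for $\gamma_\sigma$ therefore gives the local upper bound with value
\[
H(\nu|U\otimes\gamma_\sigma)-d\log\sigma+\tfrac12(1-\sigma^{-2})\Gamma(\xi)
=-\Ent(\nu)+\tfrac d2\log2\pi+\tfrac12\Gamma(\xi)-\frac{D(\xi)}{2\sigma^2}.
\]
As $\sigma\to\infty$ this tends to $I_\Psi(S)$.

\subsubsection{Lower bound}

Call $\nu'\in\cP(Z\times\R^d)$ \emph{simple} if it has compact support and $\nu'_Z=U$. Let $S[\nu']=(\mu',\Gamma_{\mu'})$, where $\mu'$ is the law of $(z,\Psi(z,g))$ under $\nu'$.

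\begin{lemma}\label{L:approx}
If $I_\Psi(S)<\infty$, there are simple measures $\nu_j$ with $S[\nu_j]\to S$ and $\varlimsup_jH(\nu_j|U\otimes\gamma)\le I_\Psi(S)$.
\end{lemma}
\begin{proof}
Let $\nu$ be as in \eqref{E:ent}, with density $p$ with respect to $U\otimes\gamma$. First replace $g$ by an independent uniform point of $[0,1]^d$ whenever $|g|>R$. This gives a simple measure $\nu^R$, whose density is at most $p+C$ and tends to $p$ almost everywhere. By dominated convergence, $H(\nu^R|U\otimes\gamma)\to H(\nu|U\otimes\gamma)$ and $S[\nu^R]\to(\mu,\Gamma_\mu)$.

Next write $D=\sum_kc_ke_ke_k^\top$ with $e_k\in\mathcal E$, so that $D(\xi)=\sum_kc_k$. By \eqref{E:chart} and the compactness of $Z$, there are points $\bar z_k\in Z$ and $g_{k,j}\in\R^d$ such that $|g_{k,j}|\to\infty$ and $\Psi(\bar z_k,g_{k,j})/|g_{k,j}|\to e_k$ as $j\to\infty$. Fix $\eta>0$. The ball $Z_k$ of radius $\eta$ around $\bar z_k$ has $U(Z_k)>0$. Modify $\nu^R$ as follows: given $z$, with probability
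\[
\frac{c_k\mathbf 1_{Z_k}(z)}{|g_{k,j}|^2\,U(Z_k)}
\]
draw $g$ uniformly from $g_{k,j}+[0,1]^d$, and with the remaining probability draw it from $\nu^R(\cdot|z)$. For large $j$ this defines a simple measure, and it converges weakly to $\nu^R$ as $j\to\infty$.

By \eqref{E:chart}, the modification adds $\sum_kc_ke_ke_k^\top+O(\eta)+o(1)$ to the Gram matrix. The uniform law on the $k$th cube has relative entropy $(\frac12+o(1))|g_{k,j}|^2$ with respect to $\gamma$. By convexity, the modification therefore adds at most $\frac12\sum_kc_k+o(1)$ to the relative entropy. Let $j\to\infty$, then $\eta\to0$, then $R\to\infty$, and take a diagonal sequence.
\end{proof}

Let $\nu'$ be simple and supported in $Z\times K$, where $K$ is a cube. With probability $\gamma(K)^n$ all the $G_i$ lie in $K$. On this event the state is a continuous function of $\nu^n\in\cP(Z\times K)$. Apply Sanov's theorem to $\gamma(\cdot|K)$. It shows that every neighbourhood of $S[\nu']$ has probability at least $\exp(-nH(\nu'|U\otimes\gamma)-o(n))$. With Lemma \ref{L:approx}, this proves the local lower bound and Theorem \ref{T:ind}. \qed

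\subsection{Proof of Theorem \ref{T:main}}\label{SS:main}

Let $\Omega_M$ be the event that every matrix of the family has operator norm at most $M$. The standard tail bound for Gaussian matrices gives
\begin{equation}\label{E:norm}
\BP(\Omega_M^c)\le e^{-cnM^2}\qquad\text{for all large }M .
\end{equation}
Each $\Theta_t$ is bounded on $\{\tr\Gamma\le C\}$. By induction on $t$, $\tr\Gamma^n$ is bounded on $\Omega_M$ by a constant depending only on $M$. This proves exponential tightness.

On $\Omega_M$ the matrix $\Gamma^n$ satisfies (ii) of Definition \ref{D:cons}, and also $\Gamma^n(\sum\alpha_aa')\le M^2\Gamma^n(\sum\alpha_aa)$. These are closed conditions that imply consistency. By \eqref{E:norm}, the local bounds therefore hold with value $\infty$ at every inconsistent state.

For the rest of the proof we fix a consistent state $S$ and use the objects of Subsection \ref{SS:prelim}. We write $\Psi=\Psi_S$.

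\subsubsection{Freezing the coefficients}
Define the \emph{frozen run} $\tilde y$, on the same probability space as the true run $y$, by
\[
\tilde u^t=f_t(\theta_t;z,\tilde h^1,\dots,\tilde h^{t-1}),\qquad
\tilde h^t=\begin{cases}W_t\tilde u^t&\text{if $t\in A$,}\\ m_t(\tilde y)&\text{if $t\notin A$.}\end{cases}
\]
The frozen run does not use the matrix at inactive steps. This is what removes the singularities of the conditioning formulas.

\begin{lemma}\label{L:freeze}
For all $M,\delta>0$ there is a $\delta'>0$ with the following property. On $\Omega_M$, if the state of one of the runs $y,\tilde y$ lies in $B(S,\delta')$, then both states lie in $B(S,\delta)$.
\end{lemma}
\begin{proof}
Consider a sequence of realizations in $\Omega_M$ along which the state of one of the two runs tends to $S$. It suffices to show that $\|y-\tilde y\|\to0$. Suppose that this holds for the first $t-1$ steps. Then $\theta_t^n\to\theta_t$, and Assumption \ref{A:lip} gives $\|u^t-\tilde u^t\|\to0$.

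If $t$ is active, then $\|h^t-\tilde h^t\|\le M\|u^t-\tilde u^t\|\to0$. If $t$ is inactive, then $\|w_t\|\to0$ in the convergent run, and hence in both runs. In the true run $h^t-m_t(y)=W_tw_t(y)$, whose norm tends to zero. Since $\|m_t(y)-m_t(\tilde y)\|\to0$, the induction is complete.
\end{proof}

\subsubsection{Simulation from independent vectors}
Given an array $G=(G^t)_{t\in A}$, we build a \emph{simulated run} $\hat y$. The inputs $\hat u^t$, and the outputs at inactive steps, are defined as in the frozen run. At an active step, let $E$ and $F$ be the spans in $\R^n$ of the first entries of $\cF_t$ and $\cB_t$, evaluated on $\hat y$. Let $P$ be the orthogonal projection onto $F^\perp$.

Let $\hat\alpha$, $\hat w$ and $\hat\beta$ be defined as $\alpha$, $w_t(\hat y)$ and $\beta$ were, but with the Gram matrix of $\hat y$ in place of $\Gamma$. If a linear system is singular, take its least squares solution of minimal norm. With $\hat e=\hat w/\|\hat w\|$ and $0/0=0$, set
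\begin{equation}\label{E:sim}
\hat h^t=\sum\hat\alpha_aa'(\hat y)+\sum\hat\beta_cc(\hat y)+\|\hat w\|\,\Xi^t,\qquad
\Xi^t=\begin{cases}PG^t&\text{(Ginibre)},\\ PG^t+(\sqrt2-1)\la G^t,\hat e\ra\hat e&\text{(GOE)},\\ PG^t/\|PG^t\|&\text{(Haar)}.\end{cases}
\end{equation}

\begin{lemma}\label{L:sim}
If $G$ has i.i.d.\ standard Gaussian entries and $n>T$, then $\hat y$ has the law of $\tilde y$.
\end{lemma}
\begin{proof}
We compute the conditional law of an active output of the frozen run, forming $E,F,P,\hat\alpha,\hat w,\hat\beta$ from $\tilde y$. We have $W_t\tilde u^t=\sum\hat\alpha_aa'(\tilde y)+W_t\hat w$. For $(c,c')\in\cB_t$ we have $\la c(\tilde y),W_t\hat w\ra=\la c'(\tilde y),\hat w\ra$. So the projection of $W_t\hat w$ onto $F$ is $\sum\hat\beta_cc(\tilde y)$, and it remains to find the law of $PW_t\hat w$.

Each input is a function of the earlier outputs. Given the past, the matrices therefore remain independent, and $W_t$ has its original law conditioned on the linear identities in $\cF_t$ and $\cB_t$. We now use the conditioning lemmas of \cite{Bol,BM,RSF}. For a Gaussian matrix, the block of $W_t$ from $E^\perp$ to $F^\perp$ is independent of these identities and keeps its original law. For a Haar matrix, $W_t$ restricts to a uniformly distributed isometry from $E^\perp$ onto $F^\perp$.

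Since $\hat w\in E^\perp$, the vector $PW_t\hat w/\|\hat w\|$ is standard Gaussian in $F^\perp$ in the Ginibre case. In the GOE case $E=F$, and the variance along $\hat e$ is doubled. In the Haar case the vector is uniform on the sphere $\|\cdot\|=1$ of $F^\perp$. These are the three laws of $\Xi^t$.
\end{proof}

The Gram matrices of the first entries of $\cF_t$ and $\cB_t$ are nonsingular under $\Gamma$. So if the Gram matrix of $(\hat u^1,\hat h^1,\dots,\hat u^t)$ tends to the corresponding block of $\Gamma$, and $t\in A$, then
\begin{equation}\label{E:coef}
\hat\alpha\to\alpha,\qquad\hat\beta\to\beta,\qquad\|\hat w-w_t(\hat y)\|\to0,\qquad\|\hat w\|\to s_t>0 .
\end{equation}
Let $\hat S^n$ be the state of the simulated run with Gaussian $G$.

\subsubsection{Upper bound}

\begin{lemma}\label{L:upper}
The states $\hat S^n$ satisfy the local upper bound at $S$ with value $I_\Psi(S)$.
\end{lemma}
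\begin{proof}
Let $I_{\rm id}$ be the rate function \eqref{E:IPsi} of the chart $(z,g)\mapsto g$. Consider deterministic arrays $G$, with $n\to\infty$ and $\|G\|\le M$, such that the state of $\hat y$ tends to $S$ and the state of $G$ tends to some $S'=(\nu',\Gamma')$. We claim that
\begin{equation}\label{E:claim}
I_{\rm id}(S')\ge I_\Psi(S).
\end{equation}

The rows of $\hat y$ lie on the graph of $\Psi$, and $\mu_Z=U$. By Lemma \ref{L:cone}, formula \eqref{E:ent} applies to $S$. By \eqref{E:sim} and \eqref{E:coef}, $\|\Xi^t-r_t(\hat y)/s_t\|\to0$ for $t\in A$. We now solve \eqref{E:sim} for $PG^t$. In the Ginibre case $PG^t=\Xi^t$. In the GOE case
\[
PG^t=\Xi^t-(1-2^{-1/2})\la\Xi^t,\hat e\ra\hat e,\qquad \la\Xi^t,\hat e\ra\to\rho_t .
\]
In the Haar case $PG^t=\|PG^t\|\,\Xi^t$. Moreover, $G^t-PG^t$ is a combination of the vectors $c(\hat y)$, $(c,c')\in\cB_t$, with bounded coefficients. Along a subsequence we thus have
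\[
\|G^t-(\kappa_t\xi_t+\ell_t)(\hat y)\|\to0 .
\]
Here $\ell_t$ is a combination of the first entries of $\cB_t$, and $\kappa_t\ge0$ equals $1$ unless $W_t$ is Haar.

It follows that $S'$ is the image of $S$ under the linear map $(\kappa_t\xi_t+\ell_t)_{t\in A}$. On the graph of $\Psi$, the form $\ell_t$ is a function of $z$ and of the $\xi_s$ with $s<t$. The map from $\nu$ to $\nu'$ is therefore triangular, and $\Ent(\nu')=\Ent(\nu)+\sum_t\log\kappa_t$. In particular $\Ent(\nu')=-\infty$ if some $\kappa_t=0$, or if $\Ent(\nu)=-\infty$, and then \eqref{E:claim} is trivial. By \eqref{E:orth},
\[
\tr\Gamma'=\sum_{t\in A}\big(\kappa_t^2\Gamma(\xi_t)+\Gamma(\ell_t)\big),
\]
and $\Gamma(\xi_t)=1$ at Haar steps. In the remaining case, \eqref{E:ent} gives
\[
I_{\rm id}(S')-I_\Psi(S)\ge\sum_{t\in A,\ W_t\text{ Haar}}\big(\tfrac12(\kappa_t^2-1)-\log\kappa_t\big)\ge0 .
\]
This proves \eqref{E:claim}.

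Now let $K_\delta$ be the closure of the set of states of those arrays $G$ for which $n\ge1/\delta$, $\|G\|\le M$, and the state of $\hat y$ lies in $B(S,\delta)$. These sets are compact and decrease as $\delta\downarrow0$. By \eqref{E:claim}, $I_{\rm id}\ge I_\Psi(S)$ on their intersection. Lower semicontinuity gives $\lim_{\delta\downarrow0}\inf_{K_\delta}I_{\rm id}\ge I_\Psi(S)$. Apply Theorem \ref{T:ind} to $K_\delta$, and let $\delta\downarrow0$. Finally let $M\to\infty$, noting that the exponential rate of $\{\|G\|>M\}$ tends to infinity.
\end{proof}

\subsubsection{Lower bound}

\begin{lemma}\label{L:lower}
The states $\hat S^n$ satisfy the local lower bound at $S$ with value $I_\Psi(S)$.
\end{lemma}
\begin{proof}
Consider deterministic arrays $G$ such that the state of $\bar y=(\Psi(z_i,G_i))_{i\le n}$ tends to $S$. We show by induction on $t$ that $\|\hat y-\bar y\|\to0$. The inputs are handled by Assumption \ref{A:lip}, and the inactive outputs by linearity.

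Let $t$ be active. By the induction hypothesis, \eqref{E:coef} holds. Since $G^t=\xi_t(\bar y)$, the identities \eqref{E:orth} give $\la G^t,c(\hat y)\ra\to0$ for $(c,c')\in\cB_t$. Hence $\|PG^t-G^t\|\to0$. They also give $\|G^t\|\to1$ in the Haar case, and $\la G^t,\hat e\ra\to\rho_t/\sqrt2$ in the GOE case. In all three cases,
\[
\big\|\,\|\hat w\|\,\Xi^t-s_tG^t-(1-2^{-1/2})\rho_tw_t(\bar y)\big\|\to0 .
\]
Comparing \eqref{E:sim} with \eqref{E:mt} and \eqref{E:PsiS} yields $\|\hat h^t-\bar h^t\|\to0$.

Consequently, for every $\delta>0$ there is a $\delta'>0$ such that $\hat S^n\in B(S,\delta)$ whenever the state of $\bar y$ lies in $B(S,\delta')$. The lemma now follows from Theorem \ref{T:ind}.
\end{proof}

By Lemmas \ref{L:sim}, \ref{L:upper} and \ref{L:lower}, the state $\tilde S^n$ of the frozen run satisfies the local bounds at $S$ with value $I_\Psi(S)=I(S)$. Lemma \ref{L:freeze} gives
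\[
\BP\{S^n\in B(S,\delta')\}\le\BP\{\tilde S^n\in B(S,\delta)\}+\BP(\Omega_M^c),
\]
and the same inequality with $S^n$ and $\tilde S^n$ exchanged. By \eqref{E:norm}, letting $M\to\infty$ transfers both local bounds to $S^n$. This proves Theorem \ref{T:main}. \qed

\begin{proof}[Proof of Corollary \ref{C:gram}]
For a chart $\Psi$, let $j(\Gamma)=\inf_\mu I_\Psi(\mu,\Gamma)$. By Theorem \ref{T:ind} and contraction, $j$ is lower semicontinuous. Let $j_0(\Gamma)$ be the infimum of $H(\nu|U\otimes\gamma)$ over simple $\nu$ with $\int\Psi\Psi^\top d\nu=\Gamma$. Then $j_0$ is convex and $j\le j_0$. By Lemma \ref{L:approx}, $j$ is the lower semicontinuous envelope of $j_0$, so it is the double Legendre transform of $j_0$.

Apply the Gibbs variational principle for each $z$ on a cube, and let the cube increase to $\R^d$. This gives $j_0^*(\Lambda)=\int\log\int\exp(\Psi^\top\Lambda\Psi)\,d\gamma\,dU$. By Theorem \ref{T:main} and contraction, the rate of $\Gamma^n$ at a consistent $\Gamma$ is $j(\Gamma)$ for the chart $\Psi_\Gamma$.
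\end{proof}

\begin{proof}[Proof of Corollary \ref{C:SE}]
A zero exists because $I$ has compact level sets and the whole space has probability one. If $I(S)=0$, then $\mu=\Pi_S$ and $D(\xi)=0$. Since $D\in\cC_S$ and $|\xi(e)|=1$ on $\mathcal E$, we get $D=0$. Under $\Pi_S$ the variable $\xi_t$ is centered and independent of $w_t$, so $\rho_t=0$ by \eqref{E:orth}. The remaining coefficients $\theta_t,\alpha,\beta,s_t$ of step $t$ are determined by the law of the seed and of the earlier steps. Uniqueness follows by induction on $t$, and exponential convergence follows from the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{T:univ}}\label{SS:univ}

\subsubsection{The Gaussian case}
By Theorem \ref{T:main} and contraction, $\mu^n$ satisfies the LDP with rate function $\inf_\Gamma I(\mu,\Gamma)$. Suppose that $I(\mu,\Gamma)<\infty$. The $f_t$ are bounded, so the $u$-coordinates vanish on $\mathcal E$. Hence $D(u^t,\cdot)=0$ for all $t$.

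In the absence of Haar matrices, all first entries of the lists are inputs $u^s$. Condition (ii) of Definition \ref{D:cons} and the coefficients $\alpha,\beta,s_t,\rho_t$ then involve only products with an input, on which $\Gamma$ and $\Gamma_\mu$ agree. Condition (i) passes from $\Gamma$ to $\Gamma_\mu$ because $D$ is positive semidefinite. So $\Gamma_\mu$ is consistent and defines the same chart as $\Gamma$. Therefore $I(\mu,\Gamma)\ge I(\mu,\Gamma_\mu)=I_0(\mu)$, and the rate function is $I_0$.

\subsubsection{Truncation and smoothing}
The next constructions apply both to the Gaussian model and to the model with general entries. Let $W'$ be the matrix $W$ with all entries of modulus greater than $1$ set to zero. Since $\BE X^2<\infty$, a given entry is changed with probability $o(1/n)$. By dominated convergence, an entry $x$ of $W'$ satisfies
\begin{equation}\label{E:mom}
|x|\le1,\qquad \BE x=o(1/n),\qquad \BE x^2=(1+o(1))/n,\qquad \BE|x|^3=o(1/n).
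\end{equation}
The only exception is the diagonal of a GOE matrix, where $\BE x^2=(2+o(1))/n$.

Let $\zeta^t_i$ be i.i.d.\ with density $p(x)=1/(\pi\cosh x)$, independent of the matrices. The \emph{smoothed run} is \eqref{E:main} with the outputs replaced by
\[
\check h^t=W_t'\check u^t+\eps\zeta^t ,
\]
and with the coefficients computed from its own empirical measure. Denote its final empirical measure by $\mu^{n,\eps}$.

\begin{lemma}\label{L:expapprox}
For all $\delta,M>0$ there is an $\eps_0>0$ such that, for $\eps\le\eps_0$,
\[
\varlimsup_n\frac1n\log\BP\{d_{BL}(\mu^n,\mu^{n,\eps})>\delta\}\le-M .
\]
\end{lemma}
\begin{proof}
Write $|v|_1=\frac1n\sum_i|v_i|$ and $|v|_0=\frac1n\sum_i\min(|v_i|,1)$. We need three estimates, each valid for arbitrary $\delta,M>0$ and large $n$.

(a) Outside an event of probability $e^{-Mn}$, we have $|(W_t-W_t')v|_0\le\delta$ for all $v$. Indeed, the number of changed entries is at most twice a sum of independent indicators with total mean $o(n)$. By Chernoff's bound, it exceeds $\delta n$ with superexponentially small probability.

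(b) There is an $\eta>0$ such that, outside an event of probability $e^{-Mn}$, we have $|W_t'v|_1\le\delta$ for all $v\in[-1,1]^n$ with $|v|_1\le\eta$. By convexity it suffices to bound $Y=\sigma^\top W_t'v$ by $\delta n$, for $\sigma\in\{\pm1\}^n$ and for $v\in\{0,\pm1\}^n$ with at most $\lceil\eta n\rceil$ nonzero entries. There are at most $6^n$ such pairs. For each pair, $Y$ is a sum of at most $n\lceil\eta n\rceil$ independent entries, with coefficients of modulus at most $2$. By \eqref{E:mom}, $\log\BE e^{\lambda Y}\le C_\lambda\lceil\eta n\rceil$. Choose $\lambda$ with $\lambda\delta\ge M+\log6+2$, and then $\eta$ with $C_\lambda\eta\le1$. Chernoff's bound and a union bound give the claim.

(c) For small $\eps$, we have $|\eps\zeta^t|_0\le\delta$ outside an event of probability $e^{-Mn}$. This is Chernoff's bound for i.i.d.\ variables in $[0,1]$ whose mean tends to zero with $\eps$.

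Put $\Delta_t=\sum_{s\le t}(|u^s-\check u^s|_1+|h^s-\check h^s|_0)$, with $\Delta_0=0$. The empirical measures of the two runs after $t$ steps are within $2\Delta_t$ in $d_{BL}$. By Assumption \ref{A:bdd}, the vector $u^t-\check u^t$ has bounded entries, and $|u^t-\check u^t|_1\le\omega(\Delta_{t-1})$ for a fixed modulus of continuity $\omega$. Also
\[
|h^t-\check h^t|_0\le|(W_t-W_t')u^t|_0+|W_t'(u^t-\check u^t)|_1+|\eps\zeta^t|_0 .
\]
By (a), (b) and (c), for each $\delta_t>0$ there is a $\delta_{t-1}>0$ such that, for small $\eps$, the bound $\Delta_{t-1}\le\delta_{t-1}$ implies $\Delta_t\le\delta_t$ outside an event of probability $3e^{-Mn}$. Start from $\delta_T=\delta/2$ and choose the $\delta_t$ in decreasing order of $t$.
\end{proof}

\subsubsection{Comparison of likelihoods}

\begin{lemma}\label{L:lind}
Fix $\eps>0$. Let $q^X$ and $q^G$ be the densities of $(\check h^1,\dots,\check h^T)$ in the model with general entries and in the Gaussian model. Then $\sup|\log q^X-\log q^G|=o(n)$.
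\end{lemma}
\begin{proof}
Fix a point $(h^1,\dots,h^T)\in\R^{nT}$. It determines the inputs $u^1,\dots,u^T$ of the smoothed run, which are now deterministic and uniformly bounded. Condition on the matrices, apply the chain rule in $t$, and then average. In either model the density at this point is
\[
\BE\prod_{t\le T}\prod_{i\le n}\frac1\eps\,p\Big(\frac{h_i^t-(W_t'u^t)_i}{\eps}\Big).
\]

Regard the product as a function $e^{\phi(x)}$ of one of the independent matrix entries $x$, with the others held fixed. This entry occurs in at most $2T$ factors, and the first three derivatives of $\log p$ are bounded. So the first three derivatives of $\phi$ are bounded by a constant that does not depend on $n$, on the point, or on the other entries. For $|x|\le1$,
\[
e^{\phi(x)-\phi(0)}=1+c_1x+c_2x^2+O(|x|^3),
\]
with $c_1$ and $c_2$ uniformly bounded. By \eqref{E:mom}, changing the law of this entry from one model to the other multiplies the expectation by $1+o(1/n)$, uniformly. For a diagonal entry of a symmetric matrix the factor is $1+O(1/n)$. There are $O(n^2)$ entries of the first kind and $O(n)$ of the second. Replacing them one at a time proves the lemma.
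\end{proof}

The measure $\mu^{n,\eps}$ is a function of $(\check h^1,\dots,\check h^T)$. Let $F$ be a Borel set and let $F^{2\delta}$ be its closed $2\delta$-neighbourhood. Apply Lemma \ref{L:expapprox} in both models with the same $\eps$, and then Lemma \ref{L:lind}. For all $\delta,M>0$ we obtain
\[
\BP^X\{\mu^n\in F\}\le e^{o(n)}\big(\BP^G\{\mu^n\in F^{2\delta}\}+e^{-Mn}\big),
\]
and the same inequality with $X$ and $G$ exchanged.

If $F$ is closed, then $\inf_{F^{2\delta}}I_0\to\inf_FI_0$ as $\delta\downarrow0$, because $I_0$ has compact level sets. The first inequality therefore gives the upper bound. The second, applied to small balls around a point $\mu$ with $M>I_0(\mu)$, gives the lower bound. This proves Theorem \ref{T:univ}. \qed

\section{Conclusion}\label{S:concl}

We have identified the exponential cost of every departure from state evolution, for first order methods run for a fixed number of steps. The cost has two parts: an entropy relative to a scalar recursion whose coefficients are set by the deviation itself, and a linear charge for energy carried by few coordinates. Matrices with the same state evolution can have different exponents. For bounded nonlinearities and independent entries, however, the exponents of the empirical measure depend only on the first two moments of the entries.

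Our results do not cover horizons that grow with $n$. Nor do they cover coefficients that depend discontinuously on the state, such as the empirical Onsager coefficient of soft thresholding, although soft thresholding with deterministic coefficients is included.

\end{document}
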